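\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Extended Krein-Adler theorem for interacting particles in translationally shape invariant potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wronskian of a chain of Darboux-B\"acklund transformations is the reduced wave function of free fermions at the point where they all collide. For six shape invariant potentials, we extend the Krein-Adler theorem and its version for mixed chains to particles with a Calogero-Sutherland interaction of arbitrary strength: the reduced wave function at the collision is nodeless for every coupling if and only if the gaps are even. The proof rests on an Euler type integral for multivariate classical polynomials, which writes this function as an average of squares. It also yields bilinear inequalities for Wronskians of classical orthogonal polynomials.
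\end{abstract}

\maketitle

\section{Introduction}

A chain of Darboux-B\"acklund transformations (DBT) produces a regular potential when the Wronskian of its seed functions has no node \cite{crum}. For seed functions which are bound states, Krein \cite{krein} and Adler \cite{adler} found that this happens exactly when the deleted levels form gaps of even length. For consecutive orthogonal polynomials the corresponding positivity is due to Karlin and Szeg\H{o} \cite{karlin}. G\'omez-Ullate, Grandati and Milson \cite{ggm} extended the criterion to mixed chains of state-deleting and state-adding DBT of a translationally shape invariant potential (TSIP). They did so by showing that such a chain is equivalent to a state-deleting one with translated parameters. Parallel results were obtained by Odake and Sasaki \cite{odake}.

Both parts of this work have since been developed. The equivalences have been described by Maya diagrams and extended to the other types of seed functions \cite{durfee,ggm2}. The real zeros of a Wronskian of arbitrary bound states have been counted under a non-degeneracy assumption \cite{gfgu}. Regularity has been related to the admissibility of exceptional orthogonal polynomials \cite{duranperez,duran}, and it underlies the recent construction of solvable diffusions \cite{ky}.

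All these results concern determinants, that is, free fermions. Indeed, the Wronskian of $N$ bound states is the limit of a Slater determinant, divided by the ground state, when the $N$ particles come together. The Krein-Adler theorem tells us which excited states have a nodal set avoiding this total collision. Six of the TSIP remain solvable when an inverse square interaction of strength $\theta(\theta-1)$ is added \cite{lassalle2,bf,hl}, and the same question can then be asked for every $\theta>0$. For $\theta\neq1$ the eigenfunctions are not determinants, so that the Crum formulas and the Sturm arguments are lost.

We show here that even gaps ensure the absence of nodes for every coupling, and that no other configuration has this property (Theorem \ref{thmKA}). This includes the systems with two species of particles, which replace the mixed chains. For the six potentials, the case $\theta=1$ gives back the regularity of the mixed chains of \cite{ggm}.

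The main step is an integral formula for the value at the collision of an arbitrary eigenfunction (Theorem \ref{thmint}). Two special cases of it are known. For a single block of consecutive levels it is the integral of Aomoto and Kaneko \cite{aomoto,kaneko}. For the harmonic oscillator it follows from the Gaussian integrals and dualities of \cite{bf,desrosiers} (see the review \cite{forrester}). Different integrals for the Jacobi family follow from the kernel identity of Mimachi \cite{mimachi} and, for $\theta=1/2,1,2$, from harmonic analysis \cite{rv}. To our knowledge the general formula is new, as is the positivity for several blocks when $\theta\neq1$.

In Sections 2 to 4 we pass from chains of DBT to interacting particles and recall the form taken by the reverse shape invariance. This material is essentially known. Section 5 establishes the integral formula. In Section 6 we deduce the generalized Krein-Adler theorem and a family of bilinear inequalities. We end with examples, one of which shows that even gaps are not necessary at each coupling taken separately.

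\section{Chains of DBT and free fermions}

Let $\sigma(z)=\sigma_2z^2+\sigma_1z+\sigma_0$ and $\tau(z)=\tau_1z+\tau_0$ be one of the following pairs, and let $w>0$ be a solution of $(\sigma w)'=\tau w$ on the interval $J$.
\begin{center}
\begin{tabular}{llll}
Potential & $\sigma$ & $\tau$ & $J$\\ \hline
harmonic & $1$ & $-z$ & $\mathbb R$\\
isotonic & $z$ & $a-z$ & $(0,\infty)$\\
trigonometric Darboux-P\"oschl-Teller (TDPT) & $z(1-z)$ & $a-(a+b)z$ & $(0,1)$\\
hyperbolic Darboux-P\"oschl-Teller (HDPT) & $z(1+z)$ & $a-bz$ & $(0,\infty)$\\
Morse & $z^2$ & $1-bz$ & $(0,\infty)$\\
hyperbolic Scarf & $1+z^2$ & $a-bz$ & $\mathbb R$
\end{tabular}
\end{center}
With $dz/dx=\sqrt\sigma$ and $\psi_0=(w\sqrt\sigma)^{1/2}$, the operator $-\psi_0(\sigma\partial_z^2+\tau\partial_z)\psi_0^{-1}$ is the hamiltonian $-\partial_x^2+V(x)$ of the TSIP named in the table. Its eigenfunctions are $\psi_k=\psi_0Q_k(z)$, with $Q_k$ monic of degree $k$. The translation of the parameters is $\tau\to\tau+\sigma'$. The symmetry $\Gamma_3$ which generates the state-adding seed functions is $w\to1/w$, or $\tau\to2\sigma'-\tau$.

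To a state-deleting chain $n_1>\dots>n_N\ge0$ we attach the partition $\lambda_i=n_i-(N-i)$. With $\Delta(z)=\prod_{i<j}(z_i-z_j)$, the Wronskian of the chain is, up to a constant,
\begin{equation}
W(\psi_{n_1},\dots,\psi_{n_N}\mid x)\sim\psi_0^N\,\sigma^{N(N-1)/4}\lim_{z_1,\dots,z_N\to z}\frac{\det[Q_{n_i}(z_j)]}{\Delta(z)}.\label{slater}
\end{equation}
Blocks of consecutive indices correspond to equal parts of $\lambda$, and a block starting at $0$ corresponds to the zero parts. We call $\lambda$ \textit{doubled} if each nonzero part occurs an even number of times. This is the condition of \textit{even gaps}. It also means that all the parts of the conjugate partition $\lambda'$ are even. We write $\ell$ for the number of nonzero parts of $\lambda$.

Consider now a mixed chain with $N$ non-negative and $M$ negative indices, the lowest one being $-m$. The main result of \cite{ggm} is the following. If the translated parameters stay in the physical domain, the chain is equivalent to a state-deleting chain of $m+N-M$ steps for the pair $(\sigma,\tau-m\sigma')$. It is regular if and only if the partition of the latter chain is doubled.

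\section{Calogero-Sutherland extensions of the TSIP}

For $\theta>0$, let
\begin{equation}
L_N(\theta,\sigma,\tau)=\sum_{i=1}^N\left(\sigma(z_i)\partial_i^2+\tau(z_i)\partial_i\right)+2\theta\sum_{i\neq j}\frac{\sigma(z_i)}{z_i-z_j}\,\partial_i.\label{LN}
\end{equation}
With $\Psi_0=|\Delta(z)|^\theta\prod_i\psi_0(x_i)$ we have, up to an additive constant,
\begin{equation}
-\Psi_0L_N\Psi_0^{-1}=\sum_i\left(-\partial_{x_i}^2+V(x_i)\right)+\theta(\theta-1)\sum_{i\ne j}\frac{\sigma(z_i)}{(z_i-z_j)^2}.
\end{equation}

We use the following facts on the Jack polynomials $P_\lambda(z;\theta)$, whose parameter in \cite{macdonald} is $1/\theta$. They have non-negative coefficients. They are rational in $\theta$ and tend to the monomial symmetric polynomials when $\theta\to0$. A box $\square=(i,j)$ has \textit{content} $c(\square)=j-1-\theta(i-1)$, and
\begin{equation}
P_\lambda(1,\dots,1)=h_\lambda^{-1}\prod_{\square\in\lambda}\left(\theta N+c(\square)\right),\label{eval}
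\end{equation}
where $h_\lambda>0$ does not depend on $N$. We set $\Omega_\lambda=P_\lambda/P_\lambda(1,\dots,1)$. Then
\begin{equation}
\sum_i\partial_i\,\Omega_\lambda=\sum_{\mu\nearrow\lambda}\binom\lambda\mu\Omega_\mu,\label{binom}
\end{equation}
where $\mu\nearrow\lambda$ means that $\lambda/\mu$ is a single box. These binomial coefficients do not depend on $N$, and they are invariant under $(\lambda,\mu,\theta)\to(\lambda',\mu',1/\theta)$ \cite{lassalle,kaneko,oo}.

\begin{lem}\label{lem1}
Let $\hat\tau=\tau+\theta(N-1)\sigma'$ and $\varepsilon_\lambda=\sum_{\square\in\lambda}(\hat\tau_1+2\sigma_2c(\square))$. Then
\begin{equation}
\begin{split}
L_N\Omega_\lambda=\varepsilon_\lambda\Omega_\lambda&+\sum_{\mu\nearrow\lambda}\binom\lambda\mu\left(\hat\tau_0+\sigma_1c(\lambda/\mu)\right)\Omega_\mu\\
&+\sigma_0\sum_{\nu\nearrow\mu\nearrow\lambda}\binom\lambda\mu\binom\mu\nu\left(c(\lambda/\mu)-c(\mu/\nu)\right)\Omega_\nu.
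\end{split}\label{triang}
\end{equation}
\end{lem}

\textit{Proof.} We follow \cite{lassalle2,bf}. Let $G_k=L_N(\theta,z^k,0)$ and $\partial=\sum_i\partial_i$. The polynomial $\Omega_\lambda$ is homogeneous of degree $|\lambda|$, and it is an eigenfunction of $G_2$ for the eigenvalue $2\sum_{\square\in\lambda}(c(\square)+\theta(N-1))$. Since $2G_1=[\partial,G_2]$ and $G_0=[\partial,G_1]$, Eq(\ref{binom}) gives the action of $G_1$ and of $G_0$. Collecting the terms we obtain Eq(\ref{triang}). \qed

\medskip

If $\varepsilon_\mu\ne\varepsilon_\lambda$ for all $\mu\subsetneq\lambda$, there is therefore a unique eigenfunction of the form
\begin{equation}
R_\lambda=\sum_{\mu\subseteq\lambda}r_{\lambda\mu}\Omega_\mu,\qquad r_{\lambda\lambda}=1.
\end{equation}
The $r_{\lambda\mu}$ are rational in $\theta$ and in the coefficients of $\sigma$ and $\hat\tau$, and they do not depend otherwise on $N$. We define the \textit{collision polynomial}
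\begin{equation}
D_\lambda(z;\theta,\hat\tau)=R_\lambda(z,\dots,z)=\sum_{\mu\subseteq\lambda}r_{\lambda\mu}z^{|\mu|}.
\end{equation}
It is monic of degree $|\lambda|$. For $\theta=1$, $R_\lambda$ is proportional to the quotient in Eq(\ref{slater}), and $D_\lambda$ is the polynomial part of the Wronskian.

Adding a multiple of $\sigma'$ to $\tau$ preserves each line of the table. We write $\hat a,\hat b$ for the parameters of $\hat\tau$. We say that $(\lambda,\theta,\hat\tau)$ is \textit{admissible} when
\begin{equation}
\left\{\begin{array}{ll}
\hat a>\theta(\ell-1)&\text{(isotonic, TDPT, HDPT)},\\
\hat b>\theta(\ell-1)&\text{(TDPT)},\\
\hat b>2\lambda_1-1&\text{(HDPT, Morse, Scarf)}.
\end{array}\right.\label{adm}
\end{equation}
For the $N$ particle system, the first two conditions are automatic when $w$ is integrable at the finite ends of $J$, because $\ell\le N$. The third one says that $\Psi_0R_\lambda$ is normalizable at infinity. Under Eq(\ref{adm}) we have $\hat\tau_1+2\sigma_2c(\square)<0$ for every box of $\lambda$, so that $D_\lambda$ is well defined. This remains true if Eq(\ref{adm}) holds with $\theta=0$.

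\section{Reverse shape invariance and mixed systems}

In the presence of the interaction, $\Gamma_3$ becomes $(\theta,w)\to(1/\theta,w^{-1/\theta})$. It replaces $\tau$ by $\tau^*=((1+\theta)\sigma'-\tau)/\theta$. A \textit{mixed system} has $N$ particles with $(m_i,\tau^{(i)})=(1,\tau)$ and $M$ particles with $(m_i,\tau^{(i)})=(-1/\theta,\tau^*)$. It is governed by the deformed operator \cite{sv,hl}
\begin{equation}
L_{N,M}=\sum_i\frac1{m_i}\left(\sigma(z_i)\partial_i^2+\tau^{(i)}(z_i)\partial_i\right)+2\theta\sum_{i\ne j}\frac{m_j\,\sigma(z_i)}{z_i-z_j}\,\partial_i.
\end{equation}
Thus $L_{N,0}=L_N(\theta,\sigma,\tau)$ describes bound states, and $L_{0,M}=-\theta L_M(1/\theta,\sigma,\tau^*)$ describes their images under $\Gamma_3$. The next statement is the interacting version of the equivalence of chains. It is the restriction to the collision of the dualities of \cite{sv,dh}, and we include the short argument.

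\begin{thm}\label{thmeq}
We have
\begin{equation}
D_\lambda(z;\theta,\hat\tau)=D_{\lambda'}(z;1/\theta,-\hat\tau/\theta).\label{dual}
\end{equation}
If $\lambda_{N+1}\le M$ and the parameters are generic, $L_{N,M}$ has a polynomial eigenfunction indexed by $\lambda$ whose value at the total collision is $D_\lambda(z;\theta,\hat\tau)$, with
\begin{equation}
\hat\tau=\tau+(\theta N-M-\theta)\sigma'.\label{tauhat}
\end{equation}
\end{thm}

\textit{Proof.} The substitution in Eq(\ref{dual}) multiplies $\hat\tau$ and every content by $-1/\theta$. It therefore multiplies the matrix in Eq(\ref{triang}) by $-1/\theta$ and leaves the $r_{\lambda\mu}$ unchanged.

For a polynomial $f$, let $p[f]=\sum_im_if(z_i)$. A direct computation gives
\begin{gather*}
L_{N,M}\,p[f]=p\left[(1-\theta)\sigma f''+(\tau-\theta\sigma')f'\right]+\theta\sum_{i,j}m_im_j\frac{(\sigma f')(z_i)-(\sigma f')(z_j)}{z_i-z_j},\\
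\sum_im_i^{-1}\sigma(z_i)\,\partial_ip[f]\,\partial_ip[h]=p[\sigma f'h'],
\end{gather*}
where the terms $i=j$ of the double sum are derivatives. Hence $L_{N,M}$ acts on polynomials in $p[z],p[z^2],\dots$ by formulas which involve $N$ and $M$ only through $p[1]=N-M/\theta$, and which are polynomial in $p[1]$. Express the $P_\mu$ in these power sums, and normalize them by Eq(\ref{eval}) with $N$ replaced by $p[1]$. This factor is nonzero for $\mu\subseteq\lambda$ and generic $\theta$, since the box $(N+1,M+1)$ is not in $\lambda$. Eq(\ref{triang}) is then an identity which is rational in $p[1]$ and true for all large integers, so it holds for $p[1]=N-M/\theta$. At the collision $p[z^k]=p[1]z^k$ and $\Omega_\mu=z^{|\mu|}$. \qed

\medskip

We take $D_\lambda(z;\theta,\hat\tau)$, with $\hat\tau$ given by Eq(\ref{tauhat}), as the normalized collision polynomial of the mixed system for all admissible parameters. At $\theta=1$ we have $\hat\tau=(\tau-m\sigma')+(m+N-M-1)\sigma'$. By the equivalence recalled in Section 2, $D_\lambda$ is then the polynomial part of the Wronskian of the mixed chain.

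\section{Integral representation of the collision polynomials}

From now on we put $g=1/\theta$ and $\kappa=\lambda'$, and $\Omega_\kappa$ denotes the normalized Jack polynomial of parameter $g$ in $n\ge\lambda_1$ variables. We define a weight $\omega$ on $J$ by $\sigma\omega'/\omega=g\hat\tau$. We denote by $\av{\cdot}$ the average on $J^n$ for the probability density proportional to
\begin{equation}
|\Delta(y)|^{2g}\prod_{j=1}^n\omega(y_j),
\end{equation}
and we set
\begin{equation}
X_j=z-y_j,\qquad u_j=\frac{z-y_j}{\sigma(y_j)}.
\end{equation}
When $\sigma_2=1$ this density may have infinite mass. In that case $\av{\cdot}$ stands for the unnormalized integral, which is all that we need. We first treat the TDPT potential with large parameters, and show that $\av{\Omega_\kappa(u)}$ and $D_\lambda$ are components of two solutions of the same differential system.

\subsection{A differential system for the averages}

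In this subsection and in the next one, $\sigma(y)=y(1-y)$ and $\omega=y^\alpha(1-y)^\beta$ with $\alpha,\beta>|\kappa|+1$. We write $\eta(y)=g\hat\tau(y)=\alpha-(\alpha+\beta)y$. When no argument is shown, $\sigma,\sigma',\eta$ are evaluated at $z$.

For $I\subseteq\{1,\dots,n\}$, let $K=|I|$ and $X_I=\prod_{i\in I}X_i$. Let $\mathcal V_I$ be the space of homogeneous polynomials of degree $|\kappa|$ in $u$ which are divisible by $\prod_{i\in I}u_i$. For $E\in\mathcal V_I$, the average
\begin{equation}
F_I(E)=\av{E(u)/X_I}
\end{equation}
is a polynomial in $z$. For a permutation $s$ we have $F_{sI}(sE)=F_I(E)$. With $s_{ij}$ the transposition of $u_i$ and $u_j$, we use the operators
\begin{equation}
\vartheta_i=u_i\frac{\partial}{\partial u_i},\quad\partial_{ij}=\frac{1}{u_i-u_j}(1-s_{ij}),\quad H_{ij}=(u_i+u_j)\partial_{ij},\quad\delta_{ij}=u_iu_j\,\partial_{ij}\,u_i^{-1}.
\end{equation}
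They satisfy
\begin{equation}
H_{ji}=-H_{ij},\qquad H_{ij}-1-s_{ij}=2\delta_{ij},\qquad H_{ij}+1-s_{ij}=2u_i\partial_{ij}.\label{ops}
\end{equation}
For $i\in I$ and $j\notin I$, both $\vartheta_j$ and $\delta_{ij}$ map $\mathcal V_I$ into $\mathcal V_{I\cup j}$.

\begin{lem}\label{lem2}
For $E\in\mathcal V_I$,
\begin{equation}
\sigma\,\partial_zF_I(E)=\sigma\sum_{j\notin I}F_{I\cup j}(A_jE)+\sum_{i\in I}F_{I\setminus i}(B_iE)+K\left(\eta+g(K-1)\sigma'\right)F_I(E),\label{sys}
\end{equation}
where
\begin{equation}
A_j=\vartheta_j-g\sum_{i\in I}\delta_{ij},\qquad B_i=\alpha+\beta+1+2g(K-1)-\vartheta_i-g\sum_{j\notin I}\delta_{ij}.
\end{equation}
\end{lem}

\textit{Proof.} We integrate by parts in the manner of Aomoto \cite{aomoto}. It is enough to take $z<0$, so that no $X_i$ vanishes. Since $\partial_zu_i=u_i/X_i$,
\begin{equation}
\partial_zF_I(E)=\sum_{j\notin I}F_{I\cup j}(\vartheta_jE)+\sum_{i\in I}\av{\frac{(\vartheta_i-1)E}{X_iX_I}}.\label{dz}
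\end{equation}
From $\sigma(y_i)=\sigma-\sigma'X_i-X_i^2$ we obtain
\begin{equation}
\frac{\sigma(y_i)}{u_i}\frac{\partial u_i}{\partial y_i}=-\frac\sigma{X_i}-X_i,\qquad\frac{u_i-u_j}{y_i-y_j}=-u_iu_j\left(1+\frac\sigma{X_iX_j}\right).\label{key}
\end{equation}
We also have $(\sigma\omega)'(y_i)/\omega(y_i)=\sigma'+\eta+(\alpha+\beta+2)X_i$. For $i\in I$, multiply $\sigma(y_i)E/X_I$ by the density. The product is absolutely continuous in $y_i$ and vanishes at $0$ and $1$, so its derivative has integral zero. This gives
\begin{equation}
\sigma\av{\frac{(\vartheta_i-1)E}{X_iX_I}}=F_{I\setminus i}\left((\alpha+\beta+1-\vartheta_i)E\right)+\eta F_I(E)+2g\sum_{j\ne i}\av{\frac{\sigma(y_i)E}{(y_i-y_j)X_I}}.\label{ward}
\end{equation}
We sum over $i\in I$ and examine the last term. If $j\in I$, we group $(i,j)$ with $(j,i)$ and use
\[
\frac{\sigma(y_i)-\sigma(y_j)}{y_i-y_j}=\sigma'+X_i+X_j.
\]
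These pairs contribute $gK(K-1)\sigma'F_I(E)+2g(K-1)\sum_{i\in I}F_{I\setminus i}(E)$. If $j\notin I$, we use $\sigma(y_i)/X_i=1/u_i$ and symmetrize in $y_i,y_j$. By Eq(\ref{key}),
\[
2g\av{\frac{\sigma(y_i)E}{(y_i-y_j)X_I}}=g\av{\frac{u_i-u_j}{y_i-y_j}\,\frac{\partial_{ij}(E/u_i)}{X_{I\setminus i}}}=-gF_{I\setminus i}(\delta_{ij}E)-g\sigma F_{I\cup j}(\delta_{ij}E).
\]
Inserting these results in Eq(\ref{dz}) gives Eq(\ref{sys}). \qed

\subsection{Identification with the Jacobi polynomials}

We now show that Eq(\ref{sys}) is Cherednik's trigonometric Knizhnik-Zamolodchikov system \cite{cherednik} of type $BC_n$, restricted to the collision line. Put
\begin{equation}
z=-\sinh^2(t/2),\qquad\dot z=-\tfrac12\sinh t,\qquad\dot z^2=-\sigma,\qquad\ddot z=-\tfrac12\sigma',
\end{equation}
and define
\begin{equation}
k_+=-\alpha-g(n-1)-\tfrac12,\qquad k_-=-\beta-g(n-1)-\tfrac12,\qquad k=k_++k_-.\label{kpm}
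\end{equation}
Let $W$ be the group generated by the permutations of $t_1,\dots,t_n$ and by the reflections $r_i:t_i\to-t_i$. The operators of Heckman \cite{heckman} and of Cherednik \cite{cherednik} act on Laurent polynomials in the $e^{t_i}$. They are
\begin{align}
T_i&=\partial_{t_i}+\frac g2\sum_{j\ne i}\left[\coth\frac{t_i-t_j}2\,(1-s_{ij})+\coth\frac{t_i+t_j}2\,(1-r_ir_js_{ij})\right]\notag\\
&\qquad+\frac12\left[k_+\coth\frac{t_i}2+k_-\tanh\frac{t_i}2\right](1-r_i),\\
\xi_i&=T_i-\frac g2\sum_{j\ne i}\operatorname{sgn}(j-i)\,s_{ij}-\frac g2\sum_{j\ne i}r_ir_js_{ij}-\frac k2\,r_i.\label{xi}
\end{align}
The operator $T_i$ anticommutes with $r_i$ and commutes with the other $r_j$. We denote by
\[
e_I=\prod_{i\in I}\frac{1-r_i}2\prod_{j\notin I}\frac{1+r_j}2
\]
the projectors on the parity sectors, and by $e$ the symmetrizer of $W$. We need the following standard facts \cite{cherednik,lusztig,opdam,bo}.

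\begin{enumerate}
\item The $\xi_i$ commute, and together with $W$ they generate the graded Hecke algebra $\mathcal H\simeq\mathbb C[W]\otimes\mathbb C[\xi]$. Its center is $\mathbb C[\xi]^W$, and $e\mathcal He=\mathbb C[\xi]^We$. The permutations and the $\xi_i$ generate the graded Hecke algebra $\mathcal H_A$ of type $A$, and $\mathcal H=\bigoplus_Ie_I\mathcal H_A$ is free over it.

\item Let $R^*$ be the eigenfunction indexed by $\kappa$ of
\[
L_n\left(g,\ \sigma,\ \tfrac12\sigma'+k_+(1-z)-k_-z\right),
\]
written in the variables $t_i$. It is a Heckman-Opdam polynomial, and $f(\xi)R^*=f(\kappa+\rho)R^*$ for $f\in\mathbb C[\xi]^W$, where $\rho_i=g(n-i)+k/2$. This holds for generic $k_\pm$, both sides being rational in $k_\pm$.

\item Let $T_i^A=\vartheta_i+\frac g2\sum_{j\ne i}H_{ij}$. The algebra $\mathcal H_A$ acts on $\mathbb C[u]$ by permutations and by
\begin{equation}
\xi_i\mapsto T_i^A-\frac g2\sum_{j\ne i}\operatorname{sgn}(j-i)\,s_{ij}+\frac{g(n-1)+k}2.\label{xiA}
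\end{equation}
In this action $f(\xi)\Omega_\kappa=f(\kappa+\rho)\Omega_\kappa$ for every symmetric polynomial $f$.
\end{enumerate}

By Eq(\ref{kpm}), the shifted polynomial $\hat\tau$ of the operator in (2) is $-\eta$. Eq(\ref{dual}) then gives
\begin{equation}
R^*(t,\dots,t)=D_\kappa(z;g,-\eta)=D_\lambda(z;\theta,\hat\tau).\label{Rstar}
\end{equation}

\begin{lem}\label{lem3}
For generic $\alpha,\beta>|\kappa|+1$, the polynomial $\av{\Omega_\kappa(u)}$ is proportional to $D_\lambda(z;\theta,\hat\tau)$.
\end{lem}

\textit{Proof.} Let $T=\sum_iT_i$. We consider linear forms $\Phi_t$ on a $\mathcal H$-module which are invariant under permutations, are analytic at $t=0$, and satisfy
\begin{equation}
\frac d{dt}\Phi_t(v)=\Phi_t(Tv)-\frac K{\dot z}\left[\eta+\left(g(K-1)+\tfrac12\right)\sigma'\right]\Phi_t(v)\qquad\text{whenever }v=e_Iv.\label{KZ}
\end{equation}

\textit{First solution.} On Laurent polynomials take $\Phi^{(1)}_t(v)=v(t,\dots,t)$. The terms containing $\coth\frac{t_i-t_j}2$ cancel in $T$. If $v=e_Iv$, then on the diagonal $(1-r_ir_js_{ij})v$ equals $2v$ for the $K(n-K)$ pairs with exactly one index in $I$, and it vanishes for the other pairs. We have $\coth t=-\sigma'/(2\dot z)$, $\coth\frac t2=-(1-z)/\dot z$ and $\tanh\frac t2=z/\dot z$. Therefore
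\[
\frac d{dt}\Phi^{(1)}_t(v)=\Phi^{(1)}_t(Tv)+\frac K{\dot z}\left[g(n-K)\sigma'+k_+(1-z)-k_-z\right]\Phi^{(1)}_t(v).
\]
By Eq(\ref{kpm}) this is Eq(\ref{KZ}).

\textit{Second solution.} Consider the induced module $\mathcal H\otimes_{\mathcal H_A}\mathbb C[u]=\bigoplus_Ie_I\otimes\mathbb C[u]$. Eq(\ref{xi}) and Eq(\ref{xiA}) give
\[
T_i(1\otimes E)=1\otimes\left(T^A_i+\tfrac{g(n-1)+k}2\right)E+\frac g2\sum_{j\ne i}r_ir_j\otimes s_{ij}E+\frac k2\,r_i\otimes E.
\]
We multiply on the left by the appropriate projector and use Eq(\ref{ops}). For $j\notin I$ and $i\in I$ we find
\begin{align}
T_j(e_I\otimes E)&=e_{I\cup j}\otimes\Big(A_j+g\sum_{l\notin I\cup j}u_j\partial_{jl}\Big)E,\label{up}\\
T_i(e_I\otimes E)&=e_{I\setminus i}\otimes\Big(T_i^A+\frac{g(n-1)}2+k+\frac g2\sum_{j\notin I}s_{ij}-\frac g2\sum_{j\in I\setminus i}s_{ij}\Big)E.\label{down}
\end{align}
These formulas show that $\bigoplus_Ie_I\otimes\mathcal V_I$ is a submodule. On it we define
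\[
\Phi^{(2)}_t(e_I\otimes E)=\dot z^KF_I(E).
\]
This form is invariant under permutations, and we now compute $\Phi^{(2)}_t(T(e_I\otimes E))$.

In the sum over $j\notin I$ of Eq(\ref{up}), a pair $j,l\notin I$ contributes a multiple of
\[
\av{X_I^{-1}\left(u_j/X_j-u_l/X_l\right)\partial_{jl}E}.
\]
This vanishes, because $\partial_{jl}E$ is symmetric in $j,l$. Only $\sum_jF_{I\cup j}(A_jE)$ remains.

In the sum over $i\in I$ of Eq(\ref{down}), the terms $H_{ij}$ with $j\in I$ cancel in pairs for the same reason. For $j\in I$ we have $F_{I\setminus i}(s_{ij}E)=F_{I\setminus j}(E)$, so that after summation $s_{ij}$ may be replaced by $1$. For $j\notin I$ we have $F_{I\setminus i}(s_{ij}E)=F_{I\setminus i}(E)$, so that $\frac g2(H_{ij}+s_{ij})$ may be replaced by $g\delta_{ij}+\frac32g$. The constants add up to
\[
\frac{g(n-1)}2+k+\frac{3g}2(n-K)-\frac g2(K-1)=-(\alpha+\beta+1)-2g(K-1).
\]
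What remains is thus $-\sum_iF_{I\setminus i}(B_iE)$, and
\[
\Phi^{(2)}_t\left(T(e_I\otimes E)\right)=\dot z^{K+1}\sum_{j\notin I}F_{I\cup j}(A_jE)-\dot z^{K-1}\sum_{i\in I}F_{I\setminus i}(B_iE).
\]
On the other hand,
\[
\frac d{dt}\left(\dot z^KF_I\right)=-\dot z^{K-1}\left(\sigma\partial_zF_I+\tfrac K2\sigma'F_I\right).
\]
Lemma \ref{lem2} shows that $\Phi_t^{(2)}$ satisfies Eq(\ref{KZ}).

\textit{Uniqueness.} The vectors $v_1=R^*$ and $v_2=e_\emptyset\otimes\Omega_\kappa$ are $W$-invariant. By (2) and (3), the center of $\mathcal H$ acts on both by the same character. For $h\in\mathcal H$, put
\[
\Psi_t(h)=\Phi_0^{(2)}(v_2)\,\Phi^{(1)}_t(hv_1)-\Phi_0^{(1)}(v_1)\,\Phi^{(2)}_t(hv_2)=\sum_{r\ge0}\Psi^{[r]}(h)\,t^r.
\]
This form satisfies Eq(\ref{KZ}), and $\Psi^{[0]}(1)=0$. Near $t=0$ the coefficient of $\Phi_t(v)$ in Eq(\ref{KZ}) is $c_K/t+O(t)$, with $c_K=K(2\alpha+2g(K-1)+1)$. We choose $\alpha$ such that none of $c_1,\dots,c_n$ is an integer. For $h\in e_I\mathcal H$, the equation expresses $(r-c_K)\Psi^{[r]}(h)$ linearly in terms of the forms $\Psi^{[r']}$ with $r'<r$.

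For $r=0$, this shows that $\Psi^{[0]}$ vanishes on $e_I\mathcal H$ when $I\ne\emptyset$. Being also invariant under permutations, $\Psi^{[0]}$ is invariant under $W$ on the left. By (1), $\Psi^{[0]}(h)=\Psi^{[0]}(ehe)$ is a multiple of $\Psi^{[0]}(1)$, so $\Psi^{[0]}=0$. For $r\geq1$ we have $r\ne c_K$ for every $K\ge0$, and by induction $\Psi_t=0$.

We take $h=1$. At $z=0$ all the $u_j=-1/(1-y_j)$ are negative, so $\Phi^{(2)}_0(v_2)\ne0$. Hence the monic polynomial in Eq(\ref{Rstar}) is a multiple of $\av{\Omega_\kappa(u)}$. \qed

\subsection{The general formula}

\begin{thm}\label{thmint}
Consider any of the six potentials, and let $(\lambda,\theta,\hat\tau)$ be admissible, with $\theta>0$ and $\lambda\neq\emptyset$. Take any $n\ge\lambda_1$ if $\sigma_2\le0$, and $n=\lambda_1$ if $\sigma_2=1$. Then, for every $z$,
\begin{equation}
\gamma_\lambda\,D_\lambda(z;\theta,\hat\tau)=\av{\Omega_{\lambda'}\left(\frac{z-y_1}{\sigma(y_1)},\dots,\frac{z-y_n}{\sigma(y_n)}\right)},\label{main}
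\end{equation}
where
\[
\gamma_\lambda=\av{\Omega_{\lambda'}\left(\frac1{\sigma(y_1)},\dots,\frac1{\sigma(y_n)}\right)}>0.
\]
The integrals converge absolutely.
\end{thm}

\textit{Proof.} In each monomial of $\Omega_\kappa$, the exponents lie between $\kappa_n$ and $\kappa_1=\ell$. Thus
\[
f(z;y)=\Omega_\kappa(u)\prod_j\sigma(y_j)^\ell
\]
is a polynomial in $z$, $y$ and the coefficients of $\sigma$. It is symmetric in $y$, of degree at most $d=2\ell-\kappa_n$ in each $y_j$. Let $f_{\rm top}$ be its coefficient of $z^{|\lambda|}$. The weight $\omega_0=\omega\sigma^{-\ell}$ satisfies $(\sigma\omega_0)'=\tilde\tau\omega_0$, with $\tilde\tau=g\hat\tau-(\ell-1)\sigma'$. Let $[\,\cdot\,]$ be the normalized average for the density $|\Delta(y)|^{2g}\prod_j\omega_0(y_j)$. Eq(\ref{main}) is equivalent to
\begin{equation}
[f]=[f_{\rm top}]\,D_\lambda.\label{ratid}
\end{equation}

By Eq(\ref{adm}), $\omega_0$ is integrable and $\sigma\omega_0$ tends to $0$ at the finite ends of $J$. In the harmonic and isotonic cases $\omega_0$ decays exponentially at infinity. If $\sigma_2=1$, it is of order $|y|^{\tilde\tau_1-2}$. In this case $\kappa_n\ge1$, so that
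\begin{equation}
\tilde\tau_1+2g(n-1)+d-1\le-g(\hat b-2n+2)<0.\label{conv}
\end{equation}
Since $|\Delta(y)|\le\prod_j(1+|y_j|)^{n-1}$, the average of each $\Omega_\mu$ with $\mu\subseteq(d^n)$ converges absolutely in all cases. Moreover no boundary term appears in the integration by parts which gives
\[
[L_n(g,\sigma,\tilde\tau)\Omega_\mu]=0.
\]
The diagonal coefficient in Eq(\ref{triang}) for this operator is
\[
\sum_i\mu_i\left(\tilde\tau_1+\sigma_2(\mu_i-1+2g(n-i))\right).
\]
It is negative for $\mu\ne\emptyset$. This follows from $\tilde\tau_1<0$ if $\sigma_2\le0$, and from Eq(\ref{conv}) if $\sigma_2=1$. Hence Eq(\ref{triang}) determines $[\Omega_\mu]$ recursively, as a rational function of $(\sigma_0,\sigma_1,\sigma_2,\hat\tau_0,\hat\tau_1)$. This function is the same for the six potentials, and it is regular at admissible points.

Both sides of Eq(\ref{ratid}) are therefore rational in these five coefficients. By Lemma \ref{lem3} and a comparison of the leading coefficients, they agree for $\sigma=y(1-y)$ and generic large $\alpha,\beta$. The identity is preserved by affine changes of the variables $y,z$, and by a common rescaling of $\sigma$ and $\hat\tau$. It thus holds on a dense subset of an open subset of $\mathbb R^5$, and hence identically. Finally $\gamma_\lambda>0$, since $\sigma>0$ on $J$ and $\Omega_\kappa$ has non-negative coefficients. \qed

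\section{Generalized Krein-Adler theorem}

\subsection{Collision polynomials as averages of squares}

For real $u_1>\dots>u_n$, the Dixon-Anderson density
\begin{equation}
\frac{\Gamma(ng)}{\Gamma(g)^n}\,\Delta(u)^{1-2g}\,\Delta(v)\prod_{i,j}|u_i-v_j|^{g-1},\qquad u_1>v_1>u_2>\dots>v_{n-1}>u_n,\label{DA}
\end{equation}
is a probability density in $v$. Okounkov and Olshanski \cite[Section 6]{oo} proved that if $\mu$ has fewer than $n$ parts, the integral of $\Omega_\mu(v)$ against this density is a constant multiple of $\Omega_\mu(u)$. Letting $u\to(1,\dots,1)$ shows that the constant is $1$.

Starting from $v^{(n)}=u$, we draw $v^{(n-1)},\dots,v^{(1)}$ successively with these densities. When some $u_j$ coincide we take a weak limit. We write $\mathbb E_u$ for the expectation, and we put $d_k=v^{(k)}_1\cdots v^{(k)}_k$.

\begin{lem}\label{lem4}
If $\lambda_1\le n$, then for all real $u$
\begin{equation}
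\Omega_{\lambda'}(u)=\mathbb E_u\left[d_{\lambda_1}d_{\lambda_2}\cdots d_{\lambda_\ell}\right].
\end{equation}
\end{lem}

\textit{Proof.} We have $\Omega_\kappa=d_n^{\kappa_n}\Omega_\mu$, where $\mu_i=\kappa_i-\kappa_n$ has fewer than $n$ parts. We apply the integral formula to $\Omega_\mu$ and iterate, as indicated in \cite{oo}. The final exponent of $d_k$ is $\kappa_k-\kappa_{k+1}$, which is the number of parts of $\lambda$ equal to $k$. \qed

\begin{thm}[Extended Krein-Adler theorem at arbitrary coupling]\label{thmKA}
Consider a mixed system of $N+M$ particles in any of the six potentials, and a partition $\lambda\ne\emptyset$. Let $\hat\tau$ be given by Eq(\ref{tauhat}).

(i) If $\lambda=(\mu_1,\mu_1,\dots,\mu_r,\mu_r)$ is doubled, then for every admissible $\theta>0$ and every real $z$
\begin{equation}
D_\lambda(z;\theta,\hat\tau)=\frac1{\gamma_\lambda}\av{\mathbb E_u\left[(d_{\mu_1}\cdots d_{\mu_r})^2\right]}>0.\label{sos}
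\end{equation}

(ii) If $\lambda$ is not doubled and Eq(\ref{adm}) holds at $\theta=0$, then $D_\lambda$ changes sign in $J$ for all sufficiently small $\theta>0$.

Consequently, when Eq(\ref{adm}) holds at $\theta=0$, the collision polynomial is nodeless in $J$ for all admissible couplings if and only if the gaps are even.
\end{thm}

For $M=0$ and the harmonic, isotonic or TDPT potential with $a,b>0$, every partition with $\ell\le N$ and every $\theta\geq0$ are admissible.

\medskip

\textit{Proof.} (i) The equality in Eq(\ref{sos}) follows from Theorem \ref{thmint} and Lemma \ref{lem4}. The integrand $\Omega_\kappa(u)$ is continuous on $J^n$ and non-negative, so it suffices to show that it is not identically zero. If $y\mapsto(z-y)/\sigma(y)$ is not constant, the point $u$ covers a set with non-empty interior, on which the polynomial $\Omega_\kappa$ cannot vanish identically. Otherwise this function is a nonzero constant $c$, and $\Omega_\kappa(u)=c^{|\kappa|}\ne0$.

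(ii) The differences $\varepsilon_\lambda-\varepsilon_\mu$ do not vanish at $\theta=0$, so the coefficients $r_{\lambda\mu}$ are continuous there. At $\theta=0$ we have $\hat\tau=\tau-M\sigma'$. Let $Q_k$ now denote the monic eigenpolynomials of $\sigma\partial^2+\hat\tau\partial$. The average over permutations of $\prod_iQ_{\lambda_i}(z_i)$ is an eigenfunction of $L_\ell(0,\sigma,\hat\tau)$ with the triangular form required of $R_\lambda$. By uniqueness,
\begin{equation}
\lim_{\theta\to0}D_\lambda=Q_{\lambda_1}Q_{\lambda_2}\cdots Q_{\lambda_\ell}.\label{bosons}
\end{equation}
By Eq(\ref{adm}), the polynomials $Q_0,\dots,Q_{\lambda_1}$ are orthogonal for a positive weight on $J$. Their zeros are simple and lie in $J$, and the largest one increases strictly with the degree.

Let $k$ be the largest part of $\lambda$ with odd multiplicity. The product in Eq(\ref{bosons}) is a square, times $Q_k$, times polynomials $Q_j$ with $j<k$. It therefore changes sign at the largest zero of $Q_k$. It takes opposite signs at two points of $J$, and so does $D_\lambda$ for small $\theta$. \qed

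\medskip

At $\theta=1$, part (i) is the regularity of the mixed chains with even gaps proved in \cite{ggm}. For these six potentials it is obtained here without any oscillation argument.

\subsection{Bilinear inequalities}

Let $\mu\cup\nu$ be the partition formed by the parts of $\mu$ and of $\nu$. The measure in Eq(\ref{sos}) depends on $n$ but not otherwise on the partition. This leads to the following result, which for $\theta=1$ is a statement on Wronskians of Hermite, Laguerre and Jacobi polynomials.

\begin{thm}\label{thmgram}
Consider the harmonic, isotonic or TDPT potential, with $\theta$ and $\hat\tau$ fixed. Let $\mu^1,\dots,\mu^r$ be partitions such that each $\mu^i\cup\mu^i$ is admissible, and let $n\geq1$ be at least their largest part. Then for every real $z$ the matrix
\begin{equation}
\left[\gamma_{\mu^i\cup\mu^j}\,D_{\mu^i\cup\mu^j}(z;\theta,\hat\tau)\right]_{i,j=1}^r
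\end{equation}
is positive semidefinite, with the convention $\gamma_\emptyset=D_\emptyset=1$.
\end{thm}

\textit{Proof.} Each $\mu^i\cup\mu^j$ is admissible, since its length is at most that of $\mu^i\cup\mu^i$ or of $\mu^j\cup\mu^j$. The random variables $Y_i=\prod_ld_{\mu^i_l}$, where the product runs over the nonzero parts, are square integrable by Eq(\ref{sos}). By Theorem \ref{thmint} and Lemma \ref{lem4}, the entries of the matrix are $\av{\mathbb E_u[Y_iY_j]}$. It is a Gram matrix. \qed

\section{Examples}

We follow the chain $(-3,1,2)$ used as an illustration in \cite{ggm}. It has $N=2$ and $M=1$, and it is equivalent to $(1,2,4,5)$. Thus $\lambda=(2,2,1,1)$, $\kappa=(4,2)$ and $\hat\tau=\tau+(\theta-1)\sigma'$. For $n=2$,
\begin{equation}
\Omega_{(4,2)}(u_1,u_2)=\frac{u_1^2u_2^2\left(\theta(u_1^2+u_2^2)+(u_1+u_2)^2\right)}{2\theta+4},\label{O42}
\end{equation}
which displays the positivity directly.

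\subsection{The harmonic oscillator}

Here $\omega=e^{-y^2/2\theta}$, $u_j=z-y_j$ and $\gamma_\lambda=1$. The array $z-v^{(k)}$ is the Gaussian corners process \cite{gs}. For $\theta=1$ it consists of the eigenvalues of the nested principal submatrices of a GUE matrix. Every Wronskian of Hermite polynomials is thus, up to a constant, the mean of a product of their characteristic polynomials. Averaging Eq(\ref{O42}) gives
\begin{equation}
D_{(2,2,1,1)}=z^6+(7\theta-2)z^4+(9\theta^2-5\theta+1)z^2+3\theta^3+\theta^2+\theta.
\end{equation}
This reduces to the Wronskian $z^6+5z^4+5z^2+5$ at $\theta=1$, and to the square $z^2(z^2-1)^2$ at $\theta=0$. For all partitions $\mu,\nu$ and all $\theta>0$, Theorem \ref{thmgram} gives
\begin{equation}
D_{\mu\cup\nu}(z)^2\le D_{\mu\cup\mu}(z)\,D_{\nu\cup\nu}(z),\qquad D_\mu(z)^2\le D_{\mu\cup\mu}(z).
\end{equation}

Even gaps are not necessary at a single value of $\theta$. For the chain $(1,3,5)$, that is, $\lambda=(3,2,1)$, the recursion given by Eq(\ref{triang}) yields
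\begin{equation}
D_{(3,2,1)}=z^2(z^2-\epsilon)(z^2-3\epsilon)+\theta\epsilon,\qquad\epsilon=1-\theta.
\end{equation}
For $0<\epsilon\le1/3$ the first term is at least $-3\epsilon^3$, and $3\epsilon^2<\theta$. This polynomial is therefore nodeless for $2/3\le\theta<1$, although $\lambda$ is not doubled. The converse part of Theorem \ref{thmKA} cannot be stated for each coupling separately.

\subsection{The isotonic oscillator}

Here $\omega=y^{\hat a/\theta}e^{-y/\theta}$ and $u_j=z/y_j-1$. Setting $z=0$ in Eq(\ref{main}) determines $\gamma_\lambda$, and we obtain
\begin{equation}
\widetilde D_\lambda(z):=\frac{D_\lambda(z)}{D_\lambda(0)}=\av{\Omega_{\lambda'}\left(1-\frac z{y_1},\dots,1-\frac z{y_n}\right)}.
\end{equation}
Theorem \ref{thmgram} gives $\widetilde D_{\mu\cup\nu}^{\,2}\le\widetilde D_{\mu\cup\mu}\widetilde D_{\nu\cup\nu}$. For the chain $(-3,1,2)$ we have $\hat a=a+\theta-1$, and the collision polynomial is positive as soon as $a>2\theta+1$.

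\subsection{The trigonometric Darboux-P\"oschl-Teller potential}

Here
\begin{equation}
\omega=y^{\hat a/\theta}(1-y)^{\hat b/\theta},\qquad u_j=\frac z{y_j}-\frac{1-z}{1-y_j}.
\end{equation}
For a rectangle $\lambda=(n^\ell)$ we have $\Omega_\kappa=(u_1\cdots u_n)^\ell$, and Eq(\ref{main}) is Kaneko's integral \cite{kaneko} on the diagonal. For other partitions it extends that integral to the diagonal values of all the Jacobi polynomials of type $BC$. For the chain $(-3,1,2)$, positivity holds when $a,b>2\theta+1$.

\subsection{The Morse potential}

Here $\omega=y^{-\hat b/\theta}e^{-1/(\theta y)}$ and $u_j=(z-y_j)/y_j^2$. There are finitely many bound states, and Theorem \ref{thmKA} applies to all of them. For the chain $(-3,1,2)$ we have $\hat b=b-2\theta+2$, and positivity holds when $b>2\theta+1$.

\section{Conclusion}

For six shape invariant potentials, the extended Krein-Adler theorem is the free fermion case of a statement on interacting particles. At any coupling the collision polynomial is an average of a Jack polynomial, and even gaps make it an average of squares.

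Two limitations remain. The Kepler-Coulomb, Eckart and Rosen-Morse potentials are not covered, because their eigenfunctions do not consist of a fixed gauge factor times polynomials in a fixed variable. Moreover, even gaps are necessary at $\theta=1$ and, for a given partition, at small $\theta$, but not at every $\theta<1$. We do not know whether they are necessary at each repulsive coupling $\theta>1$.

\end{document}
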